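\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TL}{\tilde O}
\newcommand{\NS}{\sqrt{n\sigma}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OUT}{|\mathcal{R}|}
\newcommand{\MSR}{\textsc{Msrp}}
\newcommand{\SSR}{\textsc{Ssrp}}
\newcommand{\BFS}{\textsc{Bfs}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Near Optimal Algorithms for the\\ Multiple Source Replacement Path Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Multiple Source Replacement Path Problem, we are given an undirected, unweighted graph and $\sigma$ sources, and we want the distance from every source to every vertex after the failure of any one edge. Gupta, Jain and Modi (PODC 2020) gave a randomized algorithm that takes $\TL(m\NS+\sigma n^2)$ time.\footnote{$\TL$ suppresses factors polylogarithmic in $n$.} We improve both terms, deterministically and for every $\sigma$.

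We describe an oracle of size $\TL(n\NS)$ that reports any of these distances in $O(\log n)$ time. A combinatorial algorithm builds it in $\TL(m\NS)$ time, so the term $\sigma n^2$ can be replaced by the actual size of the output. An algebraic algorithm builds it for $\sigma=n^\gamma$ in $n^{2+\gamma^2/(2+2\gamma)+o(1)}$ time, using the recent bounds on rectangular matrix multiplication. This is also the best known time for a $\NS\times n\times n$ Boolean matrix product, which reduces to the problem. In particular, the single source problem takes $n^{2+o(1)}$ time, and an all pairs oracle for one edge failure can be built in $n^{\omega+o(1)}$ time, as fast as Seidel's algorithm finds the distances without failures.
\end{abstract}

\section{Introduction}

The replacement path problem asks how the distance between two vertices $s$ and $t$ changes when an edge of the shortest $st$ path fails. In an undirected graph, all these distances can be found in near linear time \cite{MMG,HS}. We consider the version with many sources and all targets. Throughout, $G$ is an undirected, unweighted graph with $n$ vertices and $m$ edges, and $d(s,t,e)$ is the distance from $s$ to $t$ in $G-e$.

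\head{Multiple Source Replacement Path Problem} (\MSR): {\it Given $G$ and a set $\SSS$ of $\sigma$ sources, output $d(s,t,e)$ for every $s\in\SSS$, every vertex $t$, and every edge $e$ of a fixed shortest $st$ path.}

\medskip
The case $\sigma=1$ is called \SSR. We write $\OUT$ for the number of values in the output. It can be $\Theta(\sigma n^2)$, but it is at most $\sigma nD$ in a graph of diameter $D$. A more demanding goal is to represent the output implicitly.

\head{Multiple Source Distance Oracle}: {\it Preprocess $G$ and $\SSS$ into a small data structure that returns $d(s,t,e)$ for any $s\in\SSS$, any vertex $t$ and any edge $e$.}

\medskip
Chechik and Cohen \cite{CC} solved \SSR{} in $\TL(m\sqrt n+n^2)$ time. Gupta, Jain and Modi \cite{GJM} introduced \MSR{} and gave a randomized combinatorial algorithm with running time $\TL(m\NS+\sigma n^2)$. Harada and Izumi \cite{HI} recently obtained the same bound for directed graphs. For the oracle, the term $\sigma n^2$ is known to be unnecessary at the two ends of the range. Dey and Gupta \cite{DG} build an oracle for one source in $\TL(m\sqrt n)$ time, and Bernstein and Karger \cite{BK} build one for all sources in $\TL(mn)$ time.

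Less is known when fast matrix multiplication is allowed. Grandoni and Vassilevska Williams \cite{GV} solve \SSR{} in $\TL(n^\omega)$ time. The fastest all pairs oracle, due to Karczmarz and Sankowski \cite{KS}, works for directed graphs and matches Zwick's bound for directed distances \cite{Zwick}. That bound is $O(n^{2.529})$ as published, and it is never below $n^{2.5}$.

We improve these results. Let $\omega(a,b,c)$ be the exponent of multiplying an $n^a\times n^b$ matrix by an $n^b\times n^c$ matrix, and let $\omega=\omega(1,1,1)$.

\begin{theorem}\label{thm:main}
There is a multiple source distance oracle of size $\TL(n\NS)$ and query time $O(\log n)$ that can be built deterministically
\begin{enumerate}
\item[(a)] by a combinatorial algorithm in $\TL(m\NS)$ time, and
\item[(b)] for $\sigma=n^\gamma$ with $\gamma\in[0,1]$ fixed, in $n^{\tau+o(1)}$ time, where
\[
\tau=\max\Big\{\,\omega\big(\tfrac{1+\gamma}{2},1,1\big),\ \ 1-\gamma+\omega(1,\gamma,\gamma)\Big\}.
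\]
\end{enumerate}
Hence \MSR{} can be solved in either of these times plus $O(\OUT\log n)$.
\end{theorem}

For $\gamma=0$ we have $\tau=\omega(\frac12,1,1)$, and for $\gamma=1$ we have $\tau=\omega$. The published bounds \cite{ADVXXZ} therefore give $O(n^{2.043})$ time for \SSR{} and $O(n^{2.372})$ time for an all pairs oracle. Two recent preprints give more. Extending the bound $\omega\le 9/4$ of \cite{OpenAI}, Uzna\'nski \cite{Uzn} proves that $\omega(1,k,1)\le 1+k+\frac1{4k}$ for $k\ge\frac12$. By symmetry and homogeneity, the two terms of $\tau$ are then at most $2+\frac{\gamma^2}{2+2\gamma}$ and $2+\frac{\gamma^2}{4}$. So
\begin{equation}\label{eq:tau}
\tau\le 2+\frac{\gamma^2}{2+2\gamma}\qquad\text{for all }\gamma\in[0,1].
\end{equation}
This is $2$ for one source, $2+\frac1{12}$ for $\sqrt n$ sources, and $2+\frac14$ for $n$ sources. It also shows that \MSR{} always takes at most $\sigma n^{2+o(1)}$ time, which is almost linear in the worst case size of the output. The proof of Theorem~\ref{thm:main} does not depend on these preprints.

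The reduction of \cite{GJM} shows that there is little room left. We use it in the following form.

\begin{theorem}[after \cite{CC,GJM}]\label{thm:lower}
Let $A$ be a Boolean matrix with $\sigma\lfloor\sqrt{n/\sigma}\rfloor$ rows and $n$ columns, and let $B$ be an $n\times n$ Boolean matrix. Suppose that they are given by lists of their $m$ ones. In $O(n+m)$ time we can construct a graph with $O(n)$ vertices, $O(n+m)$ edges, $\sigma$ sources and $\OUT=O(n\NS)$, in which each entry of $AB$ is determined by one value $d(s,t,e)$.
\end{theorem}

Thus the size of our oracle is optimal up to logarithmic factors. Part (a) is almost optimal among combinatorial algorithms, under the Boolean matrix multiplication conjecture used in \cite{GJM}. For every $\gamma$, lowering the exponent in \eqref{eq:tau} would improve the best known bound for a Boolean product.

For $0<\gamma<1$ this last statement falls short of a formal equivalence. The second term of $\tau$ is dominated by the first under the present bounds, but we do not prove that it must be. We also do not treat weights, directed graphs or vertex failures.

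\subsection{Related Work}

Oracles of size $\TL(n\NS)$ were given by Bil\`o et al.\ \cite{BCGLPP} and, with polylogarithmic query time, by Gupta and Singh \cite{GS}. The new part of Theorem~\ref{thm:main} is the construction time. Bil\`o et al.\ \cite{BCFS} derandomized the algorithms of \cite{CC,GV} for undirected graphs, and Chechik and Magen \cite{CM} solved \SSR{} in directed graphs.

All pairs oracles go back to Demetrescu et al.\ \cite{DTCR}. Algebraic constructions include \cite{GV,Ren,GR,KS}. Ren \cite{Ren} asked whether, in undirected graphs, the preprocessing can be as fast as computing all distances, which takes $\TL(n^\omega)$ time \cite{Seidel}. The case $\gamma=1$ of Theorem~\ref{thm:main} answers this for unweighted graphs and edge failures.

Without failures, Saha, Xu and Ye \cite{SXY} recently found the distances from $n^\kappa$ sources in randomized $n^{\omega(\kappa,1,1)+o(1)}$ time. Lemma~\ref{lem:batch} below is a deterministic extension of their result, and it uses their idea of letting searches wait until many of them can share a matrix product.

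\section{Previous Approach: Gupta, Jain and Modi \cite{GJM}}

The algorithm of \cite{GJM} samples $\TL(\NS)$ landmark vertices and runs \BFS{} from each. Suppose that the failed edge $e$ is at distance about $r$ from $t$, where $r$ exceeds $\sqrt{n/\sigma}$ by a logarithmic factor. Then the replacement path meets a landmark $y$ close to $t$, and $d(s,t,e)=d(s,y,e)+d(y,t)$. Only $\TL(n/r)$ landmarks are needed at this scale, so trying all of them for all such edges costs $\TL(n)$ per pair $(s,t)$. The values $d(s,y,e)$ come from an adaptation of \cite{BK}. Short replacement paths for edges close to $t$ come from an auxiliary graph.

The term $\sigma n^2$ is thus spent on computation, and not only on output. Both the scan over landmarks and the adaptation of \cite{BK} use $\TL(n^2)$ time per source. The algorithm of \cite{HI} merges these steps into one auxiliary graph per source, with the same bound.

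\section{Our Approach}

We classify a query by its \emph{excess} $d(s,t,e)-d(s,t)$. The threshold is $h\approx\sqrt{n/\sigma}$.

\head{Small excess.} Fix a source and an integer $j<h$. The edges with excess more than $j$ for a target form a chain, and the chains of all targets fit into one forest. For $j=0$ this is the familiar dominator tree of the shortest paths. We find each forest in $\TL(m)$ time, and there are $\sigma h=\TL(\NS)$ of them.

\head{Large excess.} An edge with large excess lies on no short cycle. We show that, up to cuts of size two, the whole graph has only $O(\NS)$ such edges. To handle a set of this size, we repeatedly move the source halfway towards the failed edge. Moving to a vertex near the failure is an idea of \cite{DTCR,BK}, and treating the failures along one tree path together is an idea of \cite{GV,CM,DG}. The new point is that all paths missed by such a move can be found with $\TL(1)$ plain searches per source.

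\head{Matrix multiplication.} Plain searches can be run in batches. This speeds up the large excess case directly, but not the forests. For these we compute a table of all queries whose edge is within about $h^2$ of the source or the target. The table needs up to $\TL(n)$ searches. However, the more searches a scale needs, the fewer landmarks they start from, and this makes them affordable. The remaining queries reach the table by moving the source.

\section{Notation}

\begin{itemize}
\item We assume that $G$ is connected. We put $K=\NS$ and $h=\lceil c_0\sqrt{n/\sigma}\,\log n\rceil$ for a large constant $c_0$. Logarithms are to base two.
\item $d(x,y)$ is the distance in $G$. $\TT_s$ is a fixed \BFS{} tree rooted at $s$, and $st$ is its path from $s$ to $t$. The \emph{depth} of $t$ is $d(s,t)$.
\item An edge of $\TT_s$ is written $e=(a,b)$, with $a$ the parent of $b$. A vertex $t$ is \emph{below} $e$ if $e\in st$. This can be tested in $O(1)$ time from preorder numbers. If $t$ is not below $e$, then $d(s,t,e)=d(s,t)$.
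\item The excess is \emph{small} if it is less than $h$, and \emph{large} otherwise. The \emph{capped distance} is $\hat d(s,t,e)=\min\{d(s,t,e),\,d(s,t)+h\}$.
\item Suppose that some objects are numbered by distinct integers in $\{0,\dots,n\}$. A \emph{pattern} consists of a bit position and a bit value, and it \emph{selects} the objects whose number has that bit. There are $O(\log n)$ patterns. For any two distinct objects, some pattern selects the first and not the second.
\end{itemize}

\section{Preliminaries}

The first lemma is the basis of the classical algorithms \cite{MMG,HS}.

\begin{lemma}\label{lem:below}
If $x$ and $y$ are below the edge $e=(a,b)$ of $\TT_s$, then $d(x,y,e)=d(x,y)$.
\end{lemma}
\begin{proof}
We have $d(a,x)=d(b,x)+1$ and $d(a,y)=d(b,y)+1$. So a path from $x$ to $y$ through $e$ has length at least $d(x,b)+d(b,y)+2$, and it is not a shortest path.
\end{proof}

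We choose landmarks deterministically, by standard ball growing \cite{AP}.

\begin{lemma}\label{lem:ball}
Let a graph have positive integer vertex weights with sum $\mu\ge2$, and let $r\ge1$. In linear time we can find a vertex set $Z$ of weight at most $3\mu\log\mu/r$ whose removal leaves components of diameter less than $r$.
\end{lemma}
\begin{proof}
Let $\varepsilon=3\log\mu/r$. If $\varepsilon>1$, take all vertices. Otherwise grow a \BFS{} ball in the remaining graph until the next layer weighs at most $\varepsilon$ times the ball. Put this layer in $Z$, remove the ball and the layer, and repeat. Each ball has radius at most $\log_{1+\varepsilon}\mu\le r/3$.
\end{proof}

\begin{definition}[Landmark vertices]
Let $\LL_1=V$. For a power of two $r>1$, let $\LL_r$ be the union of the sets given by Lemma~\ref{lem:ball} for $G$ with unit weights and the parameters $r,2r,4r,\dots$ not exceeding $n$.
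\end{definition}

Then $\LL_{2r}\subseteq\LL_r$ and $|\LL_r|=\TL(n/r)$. Also, $\LL_r$ meets every shortest path with $r$ edges. Our basic operation is the following search.

\begin{definition}[Sweep]
The input of a \emph{sweep} is a forest $F\subseteq E$ and labels $f:V\to\{0,\dots,n^{O(1)}\}\cup\{\infty\}$. Its output is
\[
g(t)=\min_{v}\ \big(f(v)+d_{G-F}(v,t)\big)\qquad\text{for all }t,
\]
together with the last edge of an optimal path whenever $g(t)<f(t)$.
\end{definition}

A sweep takes $\TL(m)$ time by Dijkstra's algorithm, and one sweep gives a \BFS{} tree. Sweeps that concern disjoint parts of a tree can be combined.

\begin{lemma}\label{lem:disjoint}
Fix $s$. Let $U_1,U_2,\dots$ be disjoint nonempty vertex sets, and let $F_i$ be a set of edges of $\TT_s$ whose lower endpoints are in $U_i$. Let $f_i$ be labels with $f_i(v)\ge d(s,v)$ on $U_i$ and $f_i(v)=d(s,v)$ elsewhere. Then $O(\log n)$ sweeps give, for all $i$, the values on $U_i$ of the sweep $(F_i,f_i)$.
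\end{lemma}
\begin{proof}
Run one sweep for each pattern. It deletes $F_i$ and uses $f_i$ on $U_i$ for every selected $i$, and it uses $d(s,\cdot)$ on all other vertices. For $t\in U_i$, take the least value over the patterns that select $i$. Each of these sweeps has labels at least $f_i$ and runs in a subgraph of $G-F_i$, so the result is not too small.

Conversely, take an optimal path to $t$ for $(F_i,f_i)$. If it has a vertex outside $U_i$, let $u$ be the last one. We may start the path at $u$, because $f_i(u)=d(s,u)$ and $f_i\ge d(s,\cdot)$. Some pattern selects $i$ and no set containing $u$. In that sweep the start of the path has its label from $f_i$. Moreover, the path meets no other selected set, so none of its edges is deleted.
\end{proof}

\section{Small Excess}\label{sec:small}

Fix $s\in\SSS$. For $0\le j<h$, let $C_j(v)$ be the set of edges $e$ with $d(s,v,e)>d(s,v)+j$. Call a walk from $s$ to $v$ \emph{$j$-short} if its length is at most $d(s,v)+j$. Then $C_j(v)$ consists of the edges common to all $j$-short walks to $v$. In particular $C_j(v)\subseteq sv$, and we list it from top to bottom. Every prefix of a $j$-short walk is $j$-short.

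\begin{lemma}\label{lem:chain}
Let $e\in C_j(v)$ and let $u$ be an endpoint of $e$. Then $C_j(u)=C_j(v)\cap su$.
\end{lemma}
\begin{proof}
Let $e'\in su$. A $j$-short walk to $u$ that avoids $e'$ extends along the tree to a $j$-short walk to $v$ that avoids $e'$. Conversely, a $j$-short walk to $v$ that avoids $e'$ contains $e$. So it visits $u$, and its prefix up to $u$ is $j$-short.
\end{proof}

\head{The data structure.} Let $\lambda_j(v)$ be the last edge of $C_j(v)$, if there is one. The forest $\DD_j$ has a node for each tree edge $e=(a,b)$ with $e\in C_j(b)$, and the parent of this node is $\lambda_j(a)$. By Lemma~\ref{lem:chain}, $C_j(v)$ consists of $\lambda_j(v)$ and its ancestors in $\DD_j$. So a test $e\in C_j(v)$ is an ancestor test. Since $C_{j+1}(t)\subseteq C_j(t)$, a binary search over $j$ returns $\hat d(s,t,e)$ in $O(\log n)$ time. The forests of all sources have size $O(\sigma hn)=\TL(Kn)$.

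\begin{lemma}\label{lem:forests}
All the forests can be built in $\TL(mK)$ time. They can also be built in $\TL(Kn)$ time with $\TL(Kn)$ queries for capped distances.
\end{lemma}
\begin{proof}
Let $p$ be the parent of $v$. We claim that $C_j(v)$ is a prefix of the list formed by $C_j(p)$ followed by the edge $(p,v)$. It is a subset of this list, since $j$-short walks to $p$ extend to $v$. If it contains $e=(a,b)$, then by Lemma~\ref{lem:chain} the edges before $e$ are exactly $C_j(a)$ in both lists. This proves the claim.

We handle the pairs $(j,v)$ by increasing $j$, and then by increasing depth, keeping jump pointers in the growing forests. By the claim, a binary search finds $\lambda_j(v)$ with $O(\log n)$ tests of the form $e\in C_j(v)$. Each test is one query for a capped distance, which proves the second statement.

For the first statement, put $c(u)=d(s,u)+1-d(s,v)\in\{0,1,2\}$ for each neighbor $u$ of $v$. A walk that ends with the edge $uv$ is $j$-short exactly when the rest of it is $(j-c(u))$-short. Hence $e\in C_j(v)$ if and only if, for every neighbor $u$ with $c(u)\le j$, either $e=uv$ or $e\in C_{j-c(u)}(u)$. All these lists have already been found. So a test takes $\TL(\deg v)$ time, and the total is $\TL(\sigma hm)=\TL(mK)$.
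\end{proof}

\section{Large Excess}\label{sec:large}

\subsection{Reducing to a few edges}

If the failed edge is a bridge on $st$, the answer is $\infty$. Call any other edge \emph{hard} if it has large excess in some query. By Lemma~\ref{lem:chain}, the hard edges are the non-bridges that are nodes of some forest $\DD_{h-1}$. A hard edge lies on no cycle of length at most $h$, because going around such a cycle would give small excess.

Let $H$ be the union of three forests, each a maximal spanning forest of the edges left by the previous ones \cite{NI}. Deleting any two edges leaves the same components in $H$ as in $G$.

We choose a set $R$ of \emph{representatives} greedily. Take a hard edge $e_0$ that is not yet assigned, and add it to $R$. Assign to $e_0$ the edge $e_0$ itself and every unassigned hard edge $e$ for which $G-e_0-e$ is disconnected. These edges are bridges of $H-e_0$, so one round takes $O(n)$ time.

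\begin{lemma}\label{lem:few}
$|R|=O(n\log n/h)=O(K)$.
\end{lemma}
\begin{proof}
Let $H'=H\cup R$. Deleting one or two edges of $R$ leaves $G$ connected, and hence leaves $H'$ connected. Apply Lemma~\ref{lem:ball} to $H'$, with degrees as weights and $r=\lfloor h/2\rfloor$. Let $Y$ be the set of edges of $H'$ that touch $Z$. Then $|Y|=O((n+|R|)\log n/h)$.

Consider a component of $H'-Z$ that contains $k\ge1$ edges of $R$. The fundamental cycles of a \BFS{} tree of this component have length at most $h$, and they cover all its non-bridges. So the $k$ edges are bridges of the component. They split it into $k+1$ parts, arranged in a tree. More than $k/2$ of the parts have degree at most two in this tree. Each such part touches an edge of $Y$, since otherwise one or two edges of $R$ would disconnect $H'$.

An edge of $Y$ touches at most one part, so $|R|\le|Y|+2|Y|$. When $c_0$ is large, this gives $|R|\le |R|/2+O(n\log n/h)$.
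\end{proof}

For each $e_0=a_0b_0$ in $R$, we store the \BFS{} trees of $a_0$ and $b_0$ in $G-e_0$.

\begin{lemma}\label{lem:rep}
If $e$ is assigned to $e_0$, then $d(s,t,e)$ can be found in $O(1)$ time from $d(s,t,e_0)$.
\end{lemma}
\begin{proof}
Assume that $e\ne e_0$. The graph $G-e_0-e$ has two components, $A\ni a_0$ and $B\ni b_0$, and the stored tree of $a_0$ tells which one contains a given vertex. Both in $G-e$ and in $G-e_0$, a single bridge joins $A$ to $B$. So if $s$ and $t$ are in the same component, then $d(s,t,e)=d(s,t,e_0)$. If, say, $s\in A$ and $t\in B$, then $d(s,t,e)=d(s,a_0,e_0)+1+d(b_0,t,e_0)$.
\end{proof}

\subsection{Moving the source towards the failed edge}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:move}
Let $s$ be any vertex. Suppose that some edges of $\TT_s$ are marked, and call their endpoints marked. Assume that we know the distances from the marked vertices to all vertices. With two rounds of $\TL(1)$ sweeps and $\TL(n)$ further time, we can build a structure of size $\TL(n)$ with the following property.

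Given a marked edge $e=(a,b)$ and a vertex $t$ below $e$, it returns in $O(1)$ time a number $X$ and a marked vertex $z\in sb$ with $d(z,b)<d(s,b)/2$. If $z=b$, then $d(s,t,e)=X$. Moreover, for every vertex $\rho\ne b$ of $sz$,
\begin{equation}\label{eq:move}
d(s,t,e)=\min\{X,\ d(s,\rho)+d(\rho,t,e)\}.
\end{equation}
\end{lemma}

The rest of this subsection proves the lemma.

\head{Grouping the edges.} Decompose $\TT_s$ into heavy paths. The \emph{type} of an edge $(a,b)$ consists of $\lfloor\log d(s,b)\rfloor$ and the number of light edges on $sb$. There are $O(\log^2n)$ types. A \emph{group} consists of the marked edges of one type whose lower endpoints lie on one heavy path.

Fix a group $F=\{e_1,\dots,e_k\}$, listed from top to bottom, with $e_i=(a_i,b_i)$. Let $U$ be the subtree of $b_1$. Let $P$ be the set of endpoints of $F$ other than $a_1$. Different groups of one type have disjoint sets $U$, so Lemma~\ref{lem:disjoint} lets us treat them together.

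For $w\in P$ and any vertex $x$, put
\[
\eta(w,x)=d(s,w)+d(w,x)-d(s,x)\ \ge0 .
\]
The triangle inequality gives two facts.
\begin{enumerate}
\item[(i)] For fixed $x$, the value $\eta(w,x)$ does not decrease as $w$ moves down $P$.
\item[(ii)] For fixed $w$, as $x$ moves along a shortest path that starts at $w$, the value $\eta(w,x)$ starts at $0$ and increases by $0$, $1$ or $2$ at each step.
\end{enumerate}

\head{Construction of the data structure.} We run two sweeps in $G-F$ and keep their values on $U$. In both, a vertex $x\notin U$ has label $d(s,x)$. The first sweep has label $\infty$ on $U$, so it computes $p(x)=d_{G-F}(s,x)$.

In the second sweep, the label of $x\in U$ is the minimum of $p(w)+d(w,x)$ over
\begin{itemize}
\item the vertices $w\in P$ with $\eta(w,x)\in\{1,2\}$, and
\item if $x\in P$, all vertices $w\in P$ that are deeper than $x$.
\end{itemize}
In both cases $\eta(w,x)>0$. Let $J$ be the output of this sweep. For a query $(t,e_j)$, we return $z=b_1$ and
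\[
X=\min\Big\{J(t),\ \min\{\,p(w)+d(w,t): w\in P\text{ is below }e_j,\ \eta(w,t)=0\,\}\Big\}.
\]

\head{Time taken.} We have $p(w)+d(w,x)=\big(p(w)-d(s,w)\big)+\eta(w,x)+d(s,x)$. By (i), the vertices $w$ with a given value of $\eta(w,x)$ form an interval of $P$, which we find by binary search. So the first kind of label needs two range minimum queries on the values $p(w)-d(s,w)$. The second kind needs a suffix minimum of $p(w)+d(s,w)$. For each $t\in U$ we store $J(t)$ and the last $w$ with $\eta(w,t)=0$. Then $X$ needs one range minimum query. Altogether we use $\TL(n)$ time and space besides the sweeps.

\head{Proof of Correctness.} The sweep $J$ is safe for every failure in the group, and it accounts for all $w$ that the formula for $X$ leaves out.

\begin{lemma}\label{lem:J}
For every $t\in U$,
\begin{enumerate}
\item[(a)] $d(s,t,e_i)\le J(t)\le p(t)$ for all $i$, and
\item[(b)] $J(t)\le p(w)+d(w,t)$ for all $w\in P$ with $\eta(w,t)>0$.
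\end{enumerate}
\end{lemma}
\begin{proof}
(a) The labels of the second sweep are at most those of the first, so $J\le p$. The sweep runs in a subgraph of $G-e_i$. It therefore suffices to show that the label of each $x$ is at least $d(s,x,e_i)$. If $x$ is not below $e_i$, this holds because every label is at least $d(s,x)$. Let $x$ be below $e_i$, with label $p(w)+d(w,x)$. We have $\eta(b_i,x)=0<\eta(w,x)$, so $w$ is below $e_i$ by (i). Lemma~\ref{lem:below} now gives $d(s,x,e_i)\le p(w)+d(w,x)$.

(b) Take a shortest path from $w$ to $t$, and let $x$ be its first vertex with $\eta(w,x)>0$. By (ii), $\eta(w,x)\le2$. So the label of $x$ is at most $p(w)+d(w,x)$. This also holds if $x\notin U$, when the label is $d(s,x)$.

If a later vertex of the path is an endpoint of an edge of $F$, replace $x$ by the last such vertex. Again $\eta(w,x)>0$. So either $x=a_1\notin U$, or $x\in P$ and $w$ is deeper than $x$. In both cases the same bound on the label holds. The rest of the path, from $x$ to $t$, now contains no edge of $F$, and the sweep can follow it.
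\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Let $e=e_j$. Since $e_1$ and $e_j$ have the same type, $d(b_1,b_j)<d(s,b_j)/2$. Lemmas~\ref{lem:J}(a) and~\ref{lem:below} show that $X\ge d(s,t,e)$. The second term of \eqref{eq:move} is also at least $d(s,t,e)$, because $s\rho$ avoids $e$.

If $d(s,t,e)=\infty$, we are done. Otherwise let $Q$ be a shortest path from $s$ to $t$ in $G-e$. There are three cases.
\begin{enumerate}
\item $Q$ uses no edge of $F$. Then $|Q|\ge p(t)\ge J(t)\ge X$.
\item $Q$ uses an edge $e_i$ with $i<j$. Replace the part of $Q$ up to $b_i$ by the tree path $sb_i$. This path avoids $e$ and contains $\rho$, so $|Q|\ge d(s,\rho)+d(\rho,t,e)$.
\item $Q$ uses edges of $F$, but only edges $e_i$ with $i>j$. Let $w$ be the vertex at which $Q$ enters the first of them. Then $w\in P$ is below $e$, and $|Q|\ge p(w)+d(w,t)$. This is at least $X$: by definition if $\eta(w,t)=0$, and by Lemma~\ref{lem:J}(b) otherwise.
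\end{enumerate}
This proves \eqref{eq:move}. If $z=b$, then $j=1$ and the second case cannot occur.
\end{proof}

\subsection{Answering a query}

Let $W$ consist of the sources and the endpoints of the representatives. Then $|W|=O(K)$. We compute $\TT_w$ for every $w\in W$, mark the representatives that lie in it, and apply Lemma~\ref{lem:move}.

Consider a query $(s,t,e)$ with $s\in W$ and $e\in R$. If $e\notin st$, we return $d(s,t)$. Otherwise we obtain $X$ and $z$. If $z=b$, we return $X$. If not, we use \eqref{eq:move} with $\rho=z\in W$, and we answer $(z,t,e)$ recursively. The endpoint $b$ is still the endpoint of $e$ farther from the source, and its distance from the source has been halved. So the query takes $O(\log n)$ time.

For a general query, we first find the capped distance as in Section~\ref{sec:small}. If the excess is large and $e$ is not a bridge, we query the representative of $e$ and apply Lemma~\ref{lem:rep}. The oracle has size $\TL(Kn)$, and we have shown the following.

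\begin{lemma}\label{lem:rest}
Given the forests $\DD_j$ of all sources, the rest of the oracle can be built with $O(1)$ rounds of $\TL(K)$ sweeps and $\TL(m+Kn)$ further time.
\end{lemma}

A sweep takes $\TL(m)$ time, so Lemmas~\ref{lem:forests} and~\ref{lem:rest} prove Theorem~\ref{thm:main}(a).

\section{Using Fast Matrix Multiplication}\label{sec:algebraic}

Let $\sigma=n^\gamma$ and $\kappa=(1+\gamma)/2$, so that $K=n^\kappa$. Since $\tau\ge2$, we can afford $n^{2+o(1)}$ time for bookkeeping. We use the following known results.
\begin{itemize}
\item A deterministic $m^{1+o(1)}$ time algorithm partitions the vertices of a graph so that each part induces a graph of conductance at least $\phi=n^{-o(1)}$, and at most half of the edges join different parts \cite{CGLNPS}.
\item A Boolean matrix product, with a witness for every nonzero entry, reduces deterministically to polylogarithmically many integer products of the same shape \cite{AN}. The reduction is stated there for square matrices, but it does not use the shape.
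\item A $(\min,+)$ product with entries in $\{0,\dots,B\}\cup\{\infty\}$ costs $\TL(B)$ times as much as an ordinary product of the same shape \cite{AGM}.
\item The function $\omega(a,b,c)$ is symmetric, homogeneous and convex \cite{LR}.
\end{itemize}

\subsection{Running many sweeps together}

\begin{lemma}\label{lem:batch}
Any $\TL(K)$ sweeps can be run deterministically in $n^{\omega(\kappa,1,1)+o(1)}$ total time.
\end{lemma}
\begin{proof}
It suffices to run at most $n^\kappa$ sweeps. Apply the decomposition of \cite{CGLNPS} repeatedly to the edges between parts. This partitions $E$ into subgraphs of conductance at least $\phi$, which we call \emph{expanders}. Each vertex lies in $O(\log n)$ expanders, so their vertex counts sum to $\nu=O(n\log n)$.

A \emph{request} to an expander is a subset $A$ of its vertices. The reply gives, for each vertex of the expander, a neighbor in $A$ if there is one. A batch of requests to one expander is a Boolean product with its adjacency matrix.

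\head{One sweep.} A sweep $(F,f)$ finds the layers $\{v:g(v)=i\}$ in increasing order of $i$, skipping empty layers. For each layer and each expander that meets it, the sweep needs the neighbors of the layer along edges outside $F$. Suppose that the expander contains $r$ edges of $F$, and put $\theta=2(r+1)/\phi$. If the layer has volume less than $\theta$ in the expander, we scan its edges.

Otherwise we use $O(\log^2n)$ requests. Root $F$, and let $\pi(u)$ be the parent of $u$, with $\pi(u)=u$ for a root. An edge $uv$ is outside $F$ exactly when $u\ne\pi(v)$ and $\pi(u)\ne v$. For each pair of patterns, request the vertices $u$ of the layer such that the first pattern selects $u$ and the second selects $\pi(u)$. Use the reply at those $v$ for which the first does not select $\pi(v)$ and the second does not select $v$. This finds a neighbor of $v$ along an edge outside $F$ whenever one exists.

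We bound the work by the usual argument that expanders tolerate deletions (compare \cite{SW}). Let $A_i$ be the set of vertices of the expander with $g\le i$. Let $\mu_i$ be the smaller of the volumes of $A_i$ and its complement. If $\mu_i\ge\theta$, then at least $\phi\mu_i-r\ge\phi\mu_i/2$ edges outside $F$ leave $A_i$, and they all end in layer $i+1$. So either the volume of $A_i$ grows by a factor $1+\phi/2$, or that of its complement shrinks by a factor $1-\phi/2$. Hence $\mu_i\ge\theta$ for only $O(\phi^{-1}\log n)$ values of $i$.

It follows that, apart from $O(\phi^{-1}\log n)$ layers, the layers have total volume less than $2\theta$ in the expander. So the sweep makes at most $Q=n^{o(1)}$ requests to it, and it scans $O(\theta\phi^{-1}\log n)$ of its edges. The numbers $r+1$ sum to $O(n\log n)$ over all expanders. Thus a sweep takes $n^{1+o(1)}$ time, not counting the computation of replies.

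\head{Scheduling the requests.} Run each sweep until it finishes or waits for a reply. Consider the phase in which the number of unfinished sweeps is in $(k/2,k]$, where $k\le n^\kappa$. When they all wait, some expander with $x$ vertices has at least $kx/(2\nu)$ waiting requests. We serve all of these, in batches of at most $\lceil x^\kappa\rceil$, and continue.

During the phase this expander receives at most $kQ$ requests, so it is served at most $2Q\nu/x$ times. The number of its batches is at most $2Q\nu/x+kQ/x^\kappa=O(Q\nu/x)$, because $k/x^\kappa\le(n/x)^\kappa\le n/x$. For any fixed $\alpha>\omega(\kappa,1,1)\ge2$, a batch takes $O(x^\alpha)$ time. Summing over the expanders gives $O(Q\nu\sum x^{\alpha-1})=O(Q\nu^2n^{\alpha-2})=n^{\alpha+o(1)}$. There are $O(\log n)$ phases.
\end{proof}

By Lemmas~\ref{lem:forests}, \ref{lem:rest} and~\ref{lem:batch}, it remains to answer queries for capped distances in $\TL(1)$ time after $n^{\tau+o(1)}$ preprocessing. The structure that does this is discarded once the forests are built.

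\subsection{Sweeps that start from landmarks}

We can afford more than $K$ searches if they start from few vertices. We need a standard decomposition \cite{AP}.

\begin{lemma}\label{lem:cells}
Given $\ell\ge1$, in $\TL(n^2)$ time we can partition $V$ into \emph{cells} and color the cells with $O(\log n)$ colors so that the following holds. Two vertices of a cell are at distance $\TL(\ell)$, and two cells of the same color are at distance more than $\ell$.
\end{lemma}
\begin{proof}
Take a spanner with $\TL(n)$ edges and stretch $k=O(\log n)$ \cite{RTZ}, and compute all its distances. To form a color, start with all uncolored vertices as candidates. Pick a candidate, and let $B_i$ be the set of candidates within spanner distance $ik\ell$ of it. Some $i\le\log n$ has $|B_{i+1}|\le2|B_i|$. Make $B_i$ a cell, remove $B_{i+1}$ from the candidates, and repeat. Each color covers at least half of the uncolored vertices.
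\end{proof}

\begin{lemma}\label{lem:rank}
Let $r\ge h$ be a power of two, and let $N=\TL(\min\{\sigma r,n\})$. Given $N$ functions $f:\LL_r\to\mathbb N\cup\{\infty\}$, in $n^{\tau+o(1)}$ total time we can compute, for each of them and every vertex $t$,
\[
g(t)=\min\Big\{12r,\ \min_{y\in\LL_r}\big(f(y)+d(y,t)\big)\Big\}.
\]
\end{lemma}
\begin{proof}
Let $q=|\LL_r|=\TL(n/r)=\TL(K)$. We may assume that $q\ge1$. Lemma~\ref{lem:batch} gives the distances from $\LL_r$ to all vertices.

\head{Cost of one product.} We claim that for $x\le q$, multiplying an $N\times x$ matrix by an $x\times x$ matrix takes $x\,n^{\tau-1+o(1)}$ time. Up to logarithmic factors, $N\le n^u$ and $x=n^\xi$ with $\kappa\le u\le1$ and $0\le\xi\le2\kappa-u$. The function $\omega(u,\xi,\xi)-\xi$ is convex, so it suffices to bound it by $\tau-1$ at the corners $(\kappa,0)$, $(1,0)$, $(1,\gamma)$ and $(\kappa,\kappa)$ of this polygon. At the first two it is at most $1$. At the third, the bound holds by the definition of $\tau$. At the last, symmetry and convexity give
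\[
\tau\ \ge\ \omega(\kappa,1,1)\ \ge\ \frac{2+\kappa}{3}\,\omega\ \ge\ 1-\kappa+\kappa\omega .
\]
Rounding $(u,\xi)$ up to a fine finite grid makes the $o(1)$ uniform. So a $(\min,+)$ product of this shape with entries at most $B$ takes $Bx\,n^{\tau-1+o(1)}$ time.

\head{Descending through the scales.} In the spirit of Zwick's bridging sets \cite{Zwick}, we compute $g$ on $\LL_\ell$ for $\ell=r,r/2,\dots,1$. For $\ell=r$ this is one product with $x=q$ and $B=12r$, which takes $n^{\tau+o(1)}$ time.

Suppose that $g$ is known on $\LL_{2\ell}$. We have $|g(v)-g(v')|\le d(v,v')$ for all $v,v'$. Also, a shortest path from $\LL_r\subseteq\LL_{2\ell}$ to $t$ has a vertex of $\LL_{2\ell}$ within distance $2\ell$ of $t$. Hence
\begin{equation}\label{eq:scale}
g(t)=\min\Big\{12r,\ \min\{\,g(c)+d(c,t): c\in\LL_{2\ell},\ d(c,t)\le2\ell\,\}\Big\}.
\end{equation}
Apply Lemma~\ref{lem:cells} with parameter $4\ell$, and let $\Delta=\TL(\ell)$ bound the distances within a cell. For a cell $C$, let $Y_C$ be the set of vertices of $\LL_\ell$ within distance $2\ell$ of $C$. These sets are disjoint within a color, so $\sum_C|Y_C|=\TL(n/\ell)$. We compute $g$ on $C\cap\LL_\ell$ in one of two ways.

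\begin{enumerate}
\item $|Y_C|\le q$. We use \eqref{eq:scale}. The distances in it come from $q$ sweeps per color, where sweep $i$ gives label $0$ to the $i$-th vertex of each such set $Y_C$ and label $\infty$ to all other vertices. A value of at most $2\ell$ at a vertex of $C$ can only come from $Y_C$. The values of $g$ on $Y_C$ differ by at most $\Delta+4\ell$. So after subtracting an offset from each row, we have a product with $x=|Y_C|$ and $B=\TL(\ell)$.

\item $|Y_C|>q$. We use the definition of $g$. Fix $v\in C$ and write
\[
f(y)+d(y,t)=\big[f(y)+d(y,v)\big]+\big[d(y,t)-d(y,v)\big].
\]
The second bracket lies in $[-\Delta,\Delta]$. So we may discard every $y$ whose first bracket exceeds the least first bracket by more than $2\Delta$. After subtracting offsets, we have at most $2|Y_C|/q$ products with $x=q$ and $B=\TL(\ell)$.
\end{enumerate}
In both cases the products for the cell cost $\ell\,|Y_C|\,n^{\tau-1+o(1)}$. The sum over all cells is $n^{\tau+o(1)}$, and Lemma~\ref{lem:batch} pays for the sweeps.
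\end{proof}

\subsection{Near Edges}

Let $\Lambda$ be the power of two in $[h^2,2h^2)$. We enlarge the set of sources to $\SSS'=\SSS\cup\LL_\Lambda$ and compute their \BFS{} trees. Then $|\SSS'|=\TL(\sigma)$ and $|\SSS'|\Lambda=\TL(n)$. An edge $e=(a,b)$ on $st$ is \emph{near} if $d(s,b)\le8\Lambda$ or $d(b,t)\le8\Lambda$. Otherwise it is \emph{far}.

\begin{lemma}\label{lem:near}
In $n^{\tau+o(1)}$ time we can tabulate $\hat d(s,t,e)$ for all $s\in\SSS'$, all $t$, and all near edges $e$ on $st$.
\end{lemma}
\begin{proof}
The table has $\TL(n^2)$ entries. We fill in those with $d(b,t)\le r$, for increasing powers of two $r$. As in \cite{RZ}, we treat together the edges whose depths lie in one residue class.

\head{The first scale.} Let $r\in[4h,8h)$. Fix $s$ and a residue modulo $r+h$. For each tree edge $e=(a,b)$ such that $d(s,b)$ has this residue, let $U_e$ be the set of vertices $x$ below $e$ with $d(b,x)<r+h$. These sets are disjoint. Apply Lemma~\ref{lem:disjoint} with $F_e=\{e\}$ and label $\infty$ on $U_e$.

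Let $t\in U_e$ with $d(b,t)\le r$. The value at $t$ is at most $d(s,t,e)$, since a path may start at $s$. A starting vertex that is not below $e$ gives at least $d(s,t,e)$. A starting vertex below $e$ and outside $U_e$ has label at least $d(s,t)+h$. So capping the value gives $\hat d(s,t,e)$. We use $\TL(\sigma h)=\TL(K)$ sweeps in all.

\head{From $r$ to $2r$.} If $r<8\Lambda$, call every depth $\beta\ge1$ \emph{relevant}. Otherwise call only the depths $1\le\beta\le8\Lambda$ relevant. We define a function $f$ on $\LL_{r/4}$ for each source $s\in\SSS'$, each residue modulo $8r$ that contains a relevant depth, and each pattern on the edges of $\TT_s$.

Suppose that $y\in\LL_{r/4}$ has depth in $[\beta+r/2,\beta+r]$ for a relevant $\beta$ with this residue. Let $e'$ be the edge of $sy$ whose lower endpoint has depth $\beta$. Put
\[
f(y)=\begin{cases}\hat d(s,y,e')-\beta&\text{if the pattern selects }e',\\ d(s,y)-\beta&\text{otherwise.}\end{cases}
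\]
These values are already in the table. Put $f(y)=\infty$ for all other $y$. There are $\TL(\min\{\sigma r,n\})$ functions, so Lemma~\ref{lem:rank}, applied with $r/4$, gives their functions $g$, capped at $3r$.

Let $e=(a,b)$ be near on $st$, with $r<d(b,t)\le2r$, and put $\beta=d(s,b)$. We claim that $\hat d(s,t,e)$ is the minimum of $d(s,t)+h$ and the values $\beta+g(t)$, taken over the functions with the residue of $\beta$ whose pattern selects $e$.

First, none of these values is too small. The cap is harmless, since $\beta+3r\ge d(s,t)+h$. A landmark $y$ that was labeled for another depth $\beta'$ is harmless too, since $d(y,t)\ge6r$. Let $y$ be labeled for $\beta$. Then $\beta+f(y)\ge\hat d(s,y,e)$, and we consider the sum $\beta+f(y)+d(y,t)$.
\begin{itemize}
\item If $\hat d(s,y,e)=d(s,y)+h$, the sum is at least $d(s,t)+h$.
\item If a shortest path from $y$ to $t$ uses $e$, the sum is at least $\beta+r/2+d(b,t)\ge d(s,t)+h$.
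\item Otherwise the sum is at least $d(s,y,e)+d(y,t,e)\ge d(s,t,e)$.
\end{itemize}

Conversely, suppose that the excess is small, and let $Q$ be a shortest path from $s$ to $t$ in $G-e$. Its vertex at position $i$ has depth in $(i-h,i]$. Consider the subpath from position $\beta+3r/4$ to position $\beta+r$. Its vertices have depth in $[\beta+r/2,\beta+r]$, so they are at distance at least $r/2$ from $b$. No shorter path between its ends can therefore use $e$, and it is a shortest path in $G$. So it contains some $y\in\LL_{r/4}$. Choose a pattern that selects $e$, and that does not select the edge $e'$ of $y$ unless $e'=e$. Then $\beta+f(y)=\hat d(s,y,e)$, and so $\beta+g(t)\le|Q|$.
\end{proof}

\subsection{Far Edges}

For far edges we want to use Lemma~\ref{lem:move} with arbitrary marked edges. We cannot afford all the distances it asks for, but we can afford the long ones.

For each power of two $r$ with $\Lambda\le r\le n$, apply Lemma~\ref{lem:rank} to the $n$ functions $f(y)=d(w,y)$, one for each vertex $w$. A value $g(x)<12r$ is at least $d(w,x)$. If $r\le d(w,x)<2r$, then $g(x)=d(w,x)$, because $\LL_r$ meets a shortest path from $w$ to $x$. So in $n^{\tau+o(1)}$ time we learn $d(w,x)$ whenever $d(w,x)\ge\Lambda$. We also know it whenever $x\in\LL_\Lambda$.

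\begin{lemma}\label{lem:farmove}
With only these distances, Lemma~\ref{lem:move} still holds for every target $t$ whose depth differs by at least $3\Lambda$ from the depth of every marked vertex.
\end{lemma}
\begin{proof}
We change the labels of the second sweep in two ways. First, the rule for $\eta(w,x)\in\{1,2\}$ now uses only those $w$ with $d(s,w)\le d(s,x)-\Lambda$. They form a top segment of $P$, and their distances to $x$ are known. Second, a vertex $x\in U\cap\LL_\Lambda$ also uses every $w\in P$ with $\eta(w,x)>0$ and $|d(s,w)-d(s,x)|\le3\Lambda$. Trying these directly costs $O(\Lambda|\LL_\Lambda|)=\TL(n)$ per type. The rule for $x\in P$ is unchanged, since it needs only depths.

Every label still comes from a vertex $w$ with $\eta(w,x)>0$, so Lemma~\ref{lem:J}(a) holds. For part (b), take a shortest path from $w$ to $t$. It has at least $3\Lambda$ edges, so it contains some $c\in\LL_\Lambda$ with $\Lambda+1\le d(w,c)\le2\Lambda+1$. If $\eta(w,c)>0$, let $x=c$. Otherwise let $x$ be the first vertex with $\eta(w,x)>0$. In that case $d(w,x)\ge\Lambda+2$ and $\eta(w,x)\le2$, so $d(s,w)\le d(s,x)-\Lambda$. In both cases $\eta(w,x)>0$ and the label of $x$ is at most $p(w)+d(w,x)$. The rest of the proof of (b) is unchanged.

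Finally, a vertex $w\in P$ with $\eta(w,t)=0$ has depth at most $d(s,t)-3\Lambda$. So the last such vertex can be found by binary search among the known distances.
\end{proof}

\head{Construction of the data structure.} Divide the depths into \emph{blocks} of $4\Lambda$ consecutive values, numbered in order. For each $s\in\SSS'$, each residue modulo $3$ and each pattern, take the blocks whose number has this residue and is selected by the pattern. Mark the edges of $\TT_s$ whose lower endpoint lies in one of these blocks, and build the structure of Lemma~\ref{lem:farmove}. This needs $\TL(\sigma)$ sweeps and $\TL(\sigma n)$ further time.

\head{Answering a query.} Let $s\in\SSS'$. If $e\notin st$ we return $d(s,t)$, and if $e$ is near we use the table. So let $e=(a,b)$ be far, with $b$ in block $i$ and $t$ in block $i'\ge i+2$. Exactly one of $i'-1,i',i'+1$ is congruent to $i$ modulo $3$, and some pattern selects $i$ but not that number. For this choice, $e$ is marked and $t$ satisfies the condition of Lemma~\ref{lem:farmove}. We obtain $X$ and $z$.

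We have $d(s,z)>d(s,b)/2>4\Lambda$. So $sz$ contains a vertex $\rho\in\LL_\Lambda\subseteq\SSS'$ with $1\le d(\rho,z)\le\Lambda+1$, which we can precompute for every $s$ and $z$. Since $\rho$ lies on $st$, equation \eqref{eq:move} gives
\[
\hat d(s,t,e)=\min\{X,\ d(s,\rho)+\hat d(\rho,t,e)\}.
\]
Moreover, $d(\rho,b)<d(s,b)/2+\Lambda+1\le\frac34\,d(s,b)$. So the recursion on $(\rho,t,e)$ stops after $O(\log n)$ steps.

\medskip
We can now find any capped distance in $\TL(1)$ time. Lemma~\ref{lem:forests} builds the forests from these queries, and Lemmas~\ref{lem:rest} and~\ref{lem:batch} build the rest of the oracle. The total time is $n^{\tau+o(1)}$. This proves Theorem~\ref{thm:main}(b).

\section{Conditional Lower Bounds}

We recall the construction of \cite{GJM}, which extends that of \cite{CC}. We add a hub to keep the output small.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\ell=\lfloor\sqrt{n/\sigma}\rfloor$, and index the rows of $A$ by pairs $(s,i)$ with $s\in\SSS$ and $1\le i\le\ell$. Create a \emph{row vertex} for each row of $A$, a \emph{middle vertex} for each column of $A$, and a \emph{column vertex} for each column of $B$. Join row vertices to middle vertices according to $A$, and middle vertices to column vertices according to $B$. Join a hub to each of these vertices by a separate path with two edges.

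For each source $s$, add a path $s=v_1,\dots,v_{\ell+1}$. For $i\le\ell$, join $v_i$ to the row vertex $(s,i)$ by a new path with $2(\ell-i)+1$ edges. The graph has $O(n+\sigma\ell^2)=O(n)$ vertices and diameter $O(\ell)$, so $\OUT=O(\sigma n\ell)=O(n\NS)$.

Let $e=v_iv_{i+1}$, and let $t$ be a column vertex. A path from $s$ to $t$ in $G-e$ first meets a row vertex $(s,i')$ with $i'\le i$, after $2\ell-i'$ steps. It then needs at least two more steps, and two steps suffice only through a middle vertex. So $d(s,t,e)=2\ell-i+2$ if and only if the entry of $AB$ in row $(s,i)$ and column $t$ is $1$.
\end{proof}

Taking $B$ to be the identity shows that every oracle needs $\Omega(n\NS)$ bits on some graph. An \MSR{} algorithm with running time $O(n^\alpha+\OUT\log n)$, for some $\alpha\ge2$, gives a $\NS\times n\times n$ Boolean product in $\TL(n^\alpha)$ time. Finally, splitting the rows of a square matrix into $O(\sqrt{n/\sigma})$ blocks recovers the conditional bound $m(n\sigma)^{1/2-o(1)}$ of \cite{GJM} for combinatorial algorithms.

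\end{document}
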